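\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\title{Log Fano moduli spaces of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
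We study when the Kontsevich moduli space $\Mb_{0,n}(\PP^r,d)$ is log Fano. We prove that it is log Fano for every $r$ if $n+d\le 5$, and for no $r$ if $n+d\ge 7$. When $n\ge 2$ or $r\le 2$, we show that it is log Fano if and only if $n+d\le 6$. The same equivalence holds for stable maps to any Grassmannian when $n\ge 3$. In particular, the Kontsevich spaces of quintics in $\PP^r$, of plane sextics and of quartics in Grassmannians are Mori dream spaces. This answers a question of Chen and Coskun in degree five.
\end{abstract}
\maketitle

\section{Introduction}

Mori's program for a moduli space asks for all of its rational contractions. There are finitely many of them when the space is a Mori dream space, and Chen and Coskun asked whether the Kontsevich space $\Mb_{0,0}(\PP^d,d)$ is one \cite[Question 3.21]{CC2}. By \cite{BCHM}, the answer is positive whenever the space is \emph{log Fano}, i.e. it carries an effective $\QQ$-divisor $B$ such that the pair is klt and $-(K+B)$ is ample. So it is a basic problem to decide which Kontsevich spaces are log Fano. For the space $\Mb_{0,N}$ of pointed rational curves the answer is $N\le 6$ \cite{KeM}, and Braun recently proved that this is also the Mori dream range \cite{Braun}. In this paper, we show that the same bound governs $n$-pointed stable maps of degree $d$, with $N=n+d$.

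For unpointed maps, the best result so far is that of Massarenti \cite{Mas}: $\Mb_{0,0}(\PP^r,d)$ is log Fano for all $r$ when $d\le 4$. We prove the following in \S3 and \S6.

\begin{theo}\label{thmP}
Let $r,d\ge 1$ and $n\ge 0$.
\begin{enumerate}
\item If $n+d\ge 7$, then $\Mb_{0,n}(\PP^r,d)$ is not log Fano.
\item If $n+d\le 5$, then $\Mb_{0,n}(\PP^r,d)$ is log Fano.
\item If $n\ge 2$ or $r\le 2$, then $\Mb_{0,n}(\PP^r,d)$ is log Fano if and only if $n+d\le 6$.
\end{enumerate}
\end{theo}

The argument works for Grassmannians, with degree measured in the Pl\"ucker embedding.

\begin{theo}\label{thmG}
Let $Y$ be a Grassmannian of positive dimension and let $d\ge1$. Then $\Mb_{0,n}(Y,d)$ is not log Fano if $n+d\ge 7$. It is log Fano if $d\le 3$ and $n+d\le 6$, or if $d=4$ and $n\le 1$. In particular, for $n\ge 3$ it is log Fano if and only if $n+d\le 6$.
\end{theo}

Let $X=\Mb_{0,n}(Y,d)$, and let $U\subset X$ be the open set of maps which meet a fixed Schubert divisor transversally at unmarked points. Ordering the $d$ intersection points gives a cover $W\to U$. By resolving base points, we identify $W$ with a vector bundle on $F=\Mb_{0,N}\times P^d$, where $P$ is the variety of lines in $Y$ through a point. Thus we have a diagram
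\[
\xymatrix{ W\ar[r]\ar[d]_{p} & W/S_d=U\ \ar@{^(->}[r] & X\\
F=\Mb_{0,N}\times P^d .}
\]
A log Fano boundary on $X$ forces the anticanonical class of $\Mb_{0,N}$ to be big, and this gives the bound $N\le 6$. Conversely, a suitable boundary on $F$ determines a pluricanonical form on $X$. One numerical inequality guarantees that this form has poles along all divisors outside $U$. The translates of $U$ cover $X$, so singularities have to be checked on $F$ only. Finally, we build the boundary on $P^d$ from minors of a matrix. The loss in the inequality turns out to be bounded independently of $\dim Y$, which is why the results are uniform in the target.

As an application, we obtain the following.

\begin{coro}\label{cor}
(1) The spaces $\Mb_{0,0}(\PP^r,5)$ for all $r$, $\Mb_{0,0}(\PP^2,6)$, and $\Mb_{0,0}(Y,4)$ for all Grassmannians $Y$ are Mori dream spaces.

(2) Let $r\ge 2$, and suppose $d\le 5$ or $(r,d)=(2,6)$. Then the normalization of the closure of the locus of rational curves of degree $d$ in the Chow variety of $\PP^r$ is log Fano. In particular, it has rational singularities.
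\end{coro}

Before \cite{Mas}, unpointed conics in $\PP^r$ were treated by Casarotti, Corniani and Massarenti \cite{CCM}, and twisted cubics by Chen \cite{Chen}. Fontanari \cite{Fon} showed that $\Mb_{0,n}(\PP^1,1)$ is log Fano for $n\le 5$. For Grassmannians, Chen and Coskun \cite{CC1} found the stable base locus decompositions in degrees two and three, and Chung and Moon \cite{CM} carried out Mori's program for conics in Grassmannians of lines. The proof in \cite{Mas} uses explicit divisors and the nef cone for each $r\le 4$, followed by a reduction of larger $r$ to $r=4$. We need neither the nef cone nor the Picard group of $X$.

The classification for projective space is not quite complete. Theorem \ref{thmP} leaves open exactly the cases $(n,d)=(0,6)$ and $(1,5)$ with $r\ge 3$. We also make no claim about finite generation of Cox rings when $n+d\ge 7$.

\section{Preliminaries}

We work over $\CC$. Divisors are $\QQ$-divisors and $\sim$ denotes $\QQ$-linear equivalence.

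\subsection{Kontsevich moduli space}

Let $Y$ be the Grassmannian of $k$-dimensional subspaces of $\CC^k\oplus\CC^l$, with $k,l\ge 1$. Projective space $\PP^r$ is the case $(k,l)=(1,r)$. For $d\ge 1$, the stack of $n$-pointed stable maps to $Y$ of genus $0$ and degree $d$ is smooth and irreducible, and maps with smooth source are dense in it. Its coarse moduli space $X=\Mb_{0,n}(Y,d)$ is projective with finite quotient singularities \cite{FP,KP}. In particular, $X$ is normal and $\QQ$-factorial. The group $GL(k+l)$ acts on $X$. Throughout, $N=n+d$.

\subsection{Log Fano varieties}\label{ssLF}

We refer to \cite{KoM} for klt and lc pairs. Log discrepancies are affine functions of the boundary. Hence convex combinations of klt (resp. lc) boundaries are klt (resp. lc), and a small perturbation of a klt boundary is klt. By a \emph{general divisor} in a semiample class $A$ we mean $\frac1m$ times a general member of $|mA|$, for $m$ large and divisible. Adding one to a klt boundary gives a klt boundary. Products of klt pairs are klt. Both properties can be checked after pulling back by a smooth surjection, or by a finite surjection which is \'etale in codimension one \cite[Proposition 5.20]{KoM}. We also use the following facts.
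\begin{enumerate}
\item A $\QQ$-factorial log Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.
\item If $X\to X'$ is a surjective morphism of normal projective varieties and $X$ is log Fano, then so is $X'$ \cite[Corollary 5.2]{FG}.
\end{enumerate}

\begin{lemm}\label{lemmove}
Let $X$ be a normal $\QQ$-factorial projective variety, and let $U$ be an open set whose translates by automorphisms of $X$ cover $X$. Suppose $B\sim -K_X$ is effective and big, and $(U,B|_U)$ is klt. Then $X$ is log Fano.
\end{lemm}

\begin{proof}
Choose $m\ge 2$ such that $mB$ is a Cartier divisor in $|-mK_X|$. Let $\mu:\tilde X\to X$ be a log resolution of this linear system, so that $\mu^*|-mK_X|=|M|+R$ with $|M|$ free. The image of any prime divisor $E\subset\tilde X$ meets some translate $gU$. Since $R\le \mu^*(m\,gB)$ and $gB$ is klt on $gU$, the coefficient of $E$ in $\frac1mR-K_{\tilde X/X}$ is less than $1$. By Bertini's theorem, $(X,B')$ is then klt, where $mB'$ is a general member of $|-mK_X|$.

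Write $-K_X\sim A+D$ with $A$ ample and $D$ effective. For small $\delta>0$, the boundary $B''=(1-\delta)B'+\delta D$ is klt, and $-(K_X+B'')\sim\delta A$.
\end{proof}

\subsection{Divisors on $\Mb_{0,N}$}\label{ssM}

Let $N\ge 5$ and denote the marked points by $p_1,\dots,p_n,x_1,\dots,x_d$. Let $\psi_i$ be the cotangent line at $x_i$. The boundary divisors $\Delta_S=\Delta_{S^c}$ have simple normal crossings and their complement is affine. Writing $s=|S|$, we have
\begin{equation}\label{eqK}
-K_{\Mb_{0,N}}\sim\sum_{\{S,S^c\}}\Big(2-\frac{s(N-s)}{N-1}\Big)\Delta_S,\qquad
\psi_i\sim\sum_{S\ni x_i}\frac{(N-s)(N-s-1)}{(N-1)(N-2)}\Delta_S .
\end{equation}
For the first formula see \cite{KeM,Pan}. The second is the average of the standard expressions of $\psi_i$ as the sum of the $\Delta_S$ separating $x_i$ from two other fixed markings.

Let $B_s$ be the sum of the distinct $\Delta_S$ with $|S|=s$. By \cite[Theorem 1.3]{KeM}, the cone of $S_N$-invariant effective classes is simplicial, with generators $B_s$ for $2\le s\le N/2$. So all coefficients of a big invariant class are positive. For $N\ge 7$, the coefficient of $B_3$ in $-K_{\Mb_{0,N}}$ is at most $0$. Hence
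\begin{equation}\label{eqnotbig}
-K_{\Mb_{0,N}}\ \text{ is not big for } N\ge 7 .
\end{equation}

For $\eta\in\QQ$, let
\[
\Gamma_M(\eta)=\sum b_S\Delta_S\ \sim\ -K_{\Mb_{0,N}}-\eta\sum_{i=1}^d\psi_i
\]
be the divisor given by \eqref{eqK}. When $d\ge2$, let $b$ be its coefficient along $\Delta_{\{x_i,x_j\}}$.

\bigskip
\noindent\textbf{Example.} Let $\nu$ be the number of the $x_i$ which lie in $S$. For $N=5$ and $s=2$, we have $b_S=\frac12-\frac{(2\nu+d)\eta}{6}$. For $N=6$, we have $b_S=\frac25-\frac{(5\nu+d)\eta}{10}$ if $s=2$, and $b_S=\frac15-\frac{3d\eta}{10}$ if $s=3$. In each row of the following table, $\eta\le 2/d$ and $0<b_S<1$ for all $S$. The last two columns apply when $d\ge 2$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
N& d&\eta & b& b+4\eta\\ \hline
6& \le 5& 1/8 & (22-d)/80 & (62-d)/80\\
6& 6& 1/10& 6/25 & 16/25\\
5& 4& 1/3& 1/18 & 25/18\\
5& 5& 1/4& 1/8& 9/8
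\end{array}
\end{equation}

\section{Maps transversal to a Schubert divisor}\label{secchart}

In this section, we describe the diagram of the introduction and deduce the negative parts of our theorems. We assume $N\ge 5$.

Taking graphs identifies $V=\Hom(\CC^k,\CC^l)$ with an open set of $Y$. Its complement $\Pi$ is a Schubert divisor. Let $\hat P\subset V$ be the smooth variety of matrices of rank exactly one, and let
\[
P=\PP^{k-1}\times\PP^{l-1}\subset \PP V
\]
be its projectivization. Let $U\subset X$ be the open set of stable maps $f$ such that $f^{-1}(\Pi)$ is finite, reduced and disjoint from the marked points. Then $f^{-1}(\Pi)$ consists of $d$ smooth points of the source. By Kleiman's transversality theorem, the translates of $U$ cover $X$. Let $W$ be the moduli stack of maps in $U$ together with an ordering $x_1,\dots,x_d$ of $f^{-1}(\Pi)$.

On $F=\Mb_{0,N}\times P^d$, let $h_i$ be the pull-back of $\cO_P(1)$ from the $i$th copy of $P$, and let $\cL_i=\psi_i\otimes h_i$. Thus $\cL_i^{-1}\subset\psi_i^{-1}\otimes V$. If $\pi$ denotes the universal curve over $F$, taking polar parts gives a surjection
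\[
\pi_*\cO(x_1+\cdots+x_d)\otimes V\lra \bigoplus_i\psi_i^{-1}\otimes V
\]
with kernel $V\otimes\cO_F$. Let $\cV$ be the inverse image of $\bigoplus\cL_i^{-1}$, so that we have an exact sequence
\begin{equation}\label{eqV}
0\lra V\otimes\cO_F\lra\cV\lra\bigoplus_{i=1}^d\cL_i^{-1}\lra 0 .
\end{equation}

\begin{prop}\label{propW}
$W$ is $S_d$-equivariantly isomorphic to the total space of $\cV$. Moreover $U=W/S_d$, and $W\to U$ is \'etale in codimension one.
\end{prop}

Rigidifying a stable map by hyperplane sections goes back to \cite{FP}. For $Y=\PP^r$, Coskun, Harris and Starr \cite{CHS} used the resulting map to $\Mb_{0,N}/S_d$ to compute the ample cone, and $U$ is the open Bia{\l}ynicki-Birula cell of a $\CC^*$-action, of the kind studied in \cite{KP,Opr}. We need explicit coordinates, so we give a direct proof. It resolves base points by elementary modification, as in \cite[\S3, \S5]{KiM}.

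\subsection{Poles}

Locally, a map $f$ to $Y$ is the column span of a matrix $\binom{M_1}{M_2}$ of rank $k$, where $M_1$ is square. Then $f^{-1}(\Pi)=\{\det M_1=0\}$, and $f=M_2M_1^{-1}$ as a function with values in $V$. Let $\Pi_2\subset\Pi$ be the locus where $M_1$ has corank at least two. It is empty or has codimension $4$ in $Y$.

\begin{lemm}\label{lempole}
Let $f$ be a rational function with values in $V$ on a smooth curve, and let $Q$ be a nonzero regular function. The following are equivalent.
\begin{enumerate}
\item The induced map to $Y$ misses $\Pi_2$, and $f^{-1}(\Pi)=\{Q=0\}$ as schemes.
\item $Qf$ is regular and maps the scheme $\{Q=0\}$ to $\hat P$.
\end{enumerate}
Moreover, a family of functions satisfying (2) defines a family of maps to $Y$.
\end{lemm}

\begin{proof}
Assume (1). Then $Qf$ is a unit times $M_2\adj M_1$, whose $2\times 2$ minors are divisible by $\det M_1$. At a zero of $Q$, the image of $\adj M_1$ is the line $\ker M_1$, on which $M_2$ is injective. This gives (2).

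Assume (2), possibly in a family. Near a zero of $Q$, some entry of $Qf$ is a unit. By column operations we find an invertible matrix $M$ such that the first column of $QfM$ is nowhere zero and the others are divisible by $Q$. Then $\binom{I}{f}M\operatorname{diag}(Q,1,\dots,1)$ is regular of rank $k$. Its upper block has corank at most one, and its determinant is a unit times $Q$.
\end{proof}

In particular, a transversal intersection with $\Pi$ is a simple pole with residue of rank one. Likewise, the lines in $Y$ through $c\in V$ are the closures of the sets $c+\CC u$ with $[u]\in P$.

\subsection{Elementary modification}

We now prove Proposition \ref{propW}. Take an object of $W$, and regard its source as a curve with the $N$ marked points $p_j,x_i$. An unstable component must have degree one, one node and no $p_j$. We call it a \emph{tail}. It carries one $x_i$ and maps isomorphically to a line. Removing the tails, and placing each $x_i$ on a tail at the point of attachment, leaves a stable $N$-pointed curve $C$. It follows that objects of $W$ have no automorphisms. As $W$ is an $S_d$-torsor over an open substack of the stack of stable maps, it is a smooth variety, finite over $U$, and $U=W/S_d$.

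Let $W'$ be the total space of $\cV$, and let $t_i$ be the tautological section of $\cL_i^{-1}$ on $W'$. The universal curve over $W'$ carries a rational function $f$ with values in $V$. If $z$ is a local equation of the section $x_i$ and $u$ is a local generator of $h_i^{-1}$, then
\[
f=g+t_iu/z
\]
with $g$ regular. Choose locally on $W'$ a basis $e_1,\dots,e_k$ of $\CC^k$ with $ue_j=0$ for $j\ge 2$. The graph of $f$ is spanned by
\[
z\binom{e_1}{ge_1}+t_i\binom{0}{ue_1},\quad \binom{e_2}{ge_2},\ \dots,\ \binom{e_k}{ge_k}.
\]
The $k+1$ column vectors appearing here are everywhere independent. So $f$ becomes a morphism to $Y$ after blowing up the $d$ disjoint smooth loci $\{z=t_i=0\}$.

The blow-up is a family of nodal curves. Where $t_i=0$, the new component maps isomorphically to the line through $g(x_i)$ with direction $u$, and it meets $\Pi$ at the proper transform of $x_i$. We thus have a family of stable maps, and an equivariant morphism $W'\to W$. It is bijective. Indeed, by Lemma \ref{lempole}, a point of $W$ amounts to the curve $C$, the function $f|_C$, and the directions in $P$ of the tails. A bijective morphism of smooth complex varieties is an isomorphism.

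Finally, let $1\ne\sigma\in S_d$. Since $N\ge 5$, $\sigma$ acts nontrivially on $F$. It acts nontrivially on the fiber of $\cV$ over each fixed point, because it permutes the summands in \eqref{eqV}. So its fixed locus in $W$ has codimension at least two. This proves the proposition. \qed

\bigskip

Let $p:W\to F$ be the projection and let $E_i=\{t_i=0\}$. In additive notation, \eqref{eqV} gives
\begin{equation}\label{eqKW}
K_W\sim p^*\Big(K_F+\sum_i\cL_i\Big),\qquad E_i\sim -p^*\cL_i .
\end{equation}

\subsection{The case $n+d\ge 7$}

\begin{prop}\label{propneg}
If $N\ge 7$, then $X$ is not log Fano.
\end{prop}

\begin{proof}
Let $A$ be an effective, ample, $S_d$-invariant divisor on $\Mb_{0,N}$. Its pull-back to $W$ descends to $U$. Let $\bar A$ be the closure in $X$ of the resulting divisor.

Suppose $(X,B)$ is klt and $-(K_X+B)$ is ample. For small $\delta>0$, add to $B$ a general divisor in the ample class $-(K_X+B+\delta\bar A)$, and pull the sum back to $W$. We obtain an effective divisor $D$ such that $(W,D)$ is klt and
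\[
D\sim p^*\Big(-K_F-\sum_i\cL_i-\delta A\Big).
\]
The subvariety $\Sigma=\bigcap E_i=F\times V$ is smooth of codimension $d$, with conormal bundle $\bigoplus\cL_i$. Since $(W,D)$ is klt, $\mu=\mult_\Sigma D$ is less than $d$.

For $m$ divisible, the leading term along $\Sigma$ of the equation of $mD$ is a nonzero section of $\cO(mD)|_\Sigma\otimes\mathrm{Sym}^{m\mu}(\bigoplus\cL_i)$. Take a nonzero component of it, and restrict to a general copy of $\Mb_{0,N}$ in $\Sigma$. We find rational numbers $a_i$ with $\sum a_i=\mu$ such that the class
\[
-K_{\Mb_{0,N}}-\sum_i(1-a_i)\psi_i-\delta A
\]
is effective. Averaging over $S_d$, we may replace each $a_i$ by $\mu/d<1$. Since the $\psi_i$ are effective, $-K_{\Mb_{0,N}}$ is big. This contradicts \eqref{eqnotbig}.
\end{proof}

\section{A determinantal boundary}\label{secdet}

In this section, we construct a klt boundary on $P^d$ with large multiplicity along the diagonals. We denote a point of $P^d$ by $(u_1,\dots,u_d)$. For $d\ge 2$, put
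\[
\alpha(1,d)=0,\qquad \alpha(2,d)=\frac{d-2}{d},\qquad \alpha(e,d)=\frac{d-2}{3}\quad\text{for } e\ge 3 .
\]
Note that $\alpha(e,d)\le (d-2)/3$ for all $e$.

\begin{prop}\label{propdet}
Let $\delta>0$, and let $\eta$ be a rational number with $0<\eta<1$ and $\eta\le 2/d$. There is an effective divisor $\Gamma_P\sim -K_{P^d}-\eta\sum h_i$ such that $(P^d,\Gamma_P)$ is klt, $P^d\setminus\Supp\Gamma_P$ is affine, and
\[
\mult_{\{u_i=u_j\}}\Gamma_P>\dim P-\alpha(k,d)-\alpha(l,d)-\delta\qquad\text{for all } i\ne j .
\]
\end{prop}

The product of minors in the proof, and its degeneration to a squarefree monomial, are familiar from Frobenius splitting; see \cite{Knu}.

\begin{proof}
Since $P^d=(\PP^{k-1})^d\times(\PP^{l-1})^d$, it suffices to treat one factor $(\PP^{e-1})^d$. If $e=1$, we take the zero divisor. If $d=1$, we take a general divisor. So let $e,d\ge 2$.

Regard the $u_i$ as the columns of an $e\times d$ matrix. Each of its $e+d-1$ diagonals is the main diagonal of a unique square submatrix. Let $g$ be the product of the corresponding minors, omitting the two corner minors of size one. Then $g$ is homogeneous of degree $ed-2$.

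Order the variables row by row. In the lexicographic order, the initial term of each minor is the product of its diagonal entries, so the initial term of $g$ is squarefree. Rescaling the variables with suitable weights degenerates $g$ to this monomial. By semicontinuity of the log canonical threshold \cite{DK}, the divisor $\{g=0\}$ is lc at the origin. By homogeneity it is lc everywhere, so it defines an lc boundary on $(\PP^{e-1})^d$. Its average $D$ over $S_d$ is lc, and
\[
D\sim\Big(e-\frac2d\Big)\sum_i h_i .
\]

A minor of size $s$ vanishes on $\binom s2$ of the $\binom d2$ loci $\{u_i=u_j\}$. The sum of $\binom s2$ over our minors is the number of pairs of entries lying on a common diagonal. This number is
\[
\sum_{a=1}^{d-1}\max(e-a,0)\,(d-a)\ \ge\ \sum_{a=1}^{d-1}(e-a)(d-a)=(e-1)\binom d2-\binom d3 ,
\]
and it equals $d-1$ when $e=2$. Dividing by $\binom d2$, we obtain
\[
\mult_{\{u_i=u_j\}}D\ge e-1-\alpha(e,d).
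\]
For small $\delta'>0$, the boundary $(1-\delta')D$ is klt. The class $(e-\eta)\sum h_i-(1-\delta')D$ is ample because $\eta\le 2/d$. Adding a general divisor in this class to $(1-\delta')D$ gives the required boundary.
\end{proof}

\section{Main construction}

We keep the notation of \S\ref{secchart}, with $N\ge5$. For $i\ne j$, let
\[
Z_{ij}=\Delta_{\{x_i,x_j\}}\times\{u_i=u_j\}\subset F .
\]
The goal of this section is the following criterion.

\begin{theo}\label{thmcrit}
Suppose there are a rational number $0<\eta<1$ and an effective divisor $\Gamma$ on $F$ with
\begin{equation}\label{eqclass}
K_F+\Gamma+\eta\sum_{i=1}^d\cL_i\sim 0
\end{equation}
such that
\begin{enumerate}
\item[(a)] $(F,\Gamma)$ is klt;
\item[(b)] $F\setminus\Supp\Gamma$ is affine;
\item[(c)] $\mult_{Z_{ij}}\Gamma+4\eta>\dim P$ for all $i\neq j$.
\end{enumerate}
Then $X$ is log Fano.
\end{theo}

The hypotheses are preserved by averaging over $S_d$. So we assume that $\Gamma$ is invariant.

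\subsection{A pluricanonical form}

Let
\[
B_W=p^*\Gamma+(1-\eta)\sum_iE_i .
\]
Locally over $F$, the pair $(W,B_W)$ is the product of $(F,\Gamma)$ and an affine space with some coordinate hyperplanes of coefficient $1-\eta$. Hence it is klt. By \eqref{eqKW} and \eqref{eqclass}, we have $K_W+B_W\sim 0$. So for some $m$ there is a rational $m$-canonical form $\Omega$ on $W$ with divisor $-mB_W$. Replacing $\Omega$ by the product of its translates, we may assume that it is $S_d$-invariant. It is then a rational form on $X$, and we put
\[
B=-\frac1m\dv_X\Omega\ \sim\ -K_X .
\]
By Proposition \ref{propW}, $B|_U$ pulls back to $B_W$. Hence $B|_U$ is effective and $(U,B|_U)$ is klt.

\begin{prop}\label{proppole}
Every prime divisor $D\subset X\setminus U$ has positive coefficient in $B$.
\end{prop}

This implies Theorem \ref{thmcrit}. Indeed, it shows that $B$ is effective. By (b), the open set $p^{-1}(F\setminus\Supp\Gamma)/S_d$ of $X$ is affine, and every prime divisor in its complement lies in $\Supp B$. So generators of its coordinate ring are sections of a multiple of $B$, and $B$ is big. Now Lemma \ref{lemmove} applies. It remains to prove the proposition.

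\subsection{Divisors outside $U$}

The boundary divisors of $X$ are invariant under the connected group $GL(k+l)$, so they all meet $U$. Hence a general point of $D$ is a map $f$ with source $\PP^1$.

In the irreducible variety $\Mor_d(\PP^1,Y)$, evaluation at a point is a homogeneous fiber bundle over $Y$. Its fibers are irreducible because the stabilizers of points of $Y$ are connected. It follows that the maps meeting $\Pi_2$ have codimension at least three. The maps with image in $\Pi$ lie in the two distinct prime divisors $\{f(0)\in\Pi\}$ and $\{f(\infty)\in\Pi\}$, so they have codimension at least two.

We may therefore assume that $f$ misses $\Pi_2$, and choose a coordinate $z$ on the source such that $\infty$ is unmarked and $f(\infty)\in V$. By Lemma \ref{lempole}, such maps are exactly the functions
\begin{equation}\label{eqf}
f=c+\frac{A(z)}{Q(z)},
\end{equation}
where $c\in V$, $Q$ is monic of degree $d$, and $A$ is a polynomial of degree less than $d$ defining a morphism $\{Q=0\}\to\hat P$. Since $\hat P$ is smooth, the space of triples $(c,Q,A)$ is smooth over the space of polynomials $Q$. It maps bijectively, hence isomorphically, onto an open set of $\Mor_d(\PP^1,Y)$.

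Here the complement of $U$ is defined by $\mathrm{disc}(Q)\prod_jQ(p_j)=0$. By smoothness over the space of $Q$ and the $p_j$, a general point of $D$ has exactly one coincidence among the points $x_i,p_j$. After renumbering, it is $x_1=x_2$ or $x_1=p_j$.

Locally, $X$ is the quotient of the deformation space of $f$ by a finite group. Let $e$ be the ramification index along $D$, and let $m\beta$ be the order of the pole of $\Omega$ on the deformation space. Then $D$ has coefficient $1-(1-\beta)/e$ in $B$. So it is enough to show that $\beta>0$. We realize the deformation space as the slice on which three of the other $N-2$ points have fixed positions.

\subsection{Local computation}

Suppose first that $Q$ has a double root. For nearby maps, write $x_1=\xi+\epsilon$ and $x_2=\xi-\epsilon$. Let $y$ consist of $\xi$ and the positions of the remaining $N-5$ moving points. Then $(y,\epsilon)$ are analytic coordinates on $\Mb_{0,N}$, in which $\Delta_{\{x_1,x_2\}}=\{\epsilon=0\}$. On the component which appears at $\epsilon=0$, the coordinate is $(z-\xi)/\epsilon$. So $\psi_i^{-1}$ is generated by $\epsilon\,\partial_z$ for $i=1,2$, and by $\partial_z$ for $i\ge 3$.

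Choose local coordinates $(\lambda,u)$ on $\hat P$, where $u$ is a system of coordinates on $P$ and $\lambda\ne 0$ is a fiber coordinate of $\cO_P(-1)$. Let $(\lambda_i,u_i)$ be the coordinates of $A(x_i)$, using the same chart for $i=1,2$. In this chart, the restriction of $A$ to the scheme $\{(z-\xi)^2=\epsilon^2\}$ is $v+w(z-\xi)$, with $v,w\in\CC^{\dim P+1}$. Therefore
\[
y,\quad \epsilon^2,\quad c,\quad v,\quad w,\quad (\lambda_i,u_i)_{i\ge 3}
\]
are coordinates on the deformation space, and $D$ is given by $\epsilon^2=0$. On the double cover with coordinate $\epsilon$, we have
\begin{equation}\label{eqvw}
(\lambda_1,u_1)=v+\epsilon w,\qquad(\lambda_2,u_2)=v-\epsilon w .
\end{equation}
In particular, the double cover maps holomorphically to $F$, and $\{\epsilon=0\}$ maps into $Z_{12}$.

Evaluation at $z=\infty$ splits \eqref{eqV} near the image point in $F$. So $(c,t_1,\dots,t_d)$ are linear coordinates on the fibers of $W$ there. Let $\gamma^m$ be a local equation of $m\Gamma$. An invertible regular function on an affine space is constant. Hence, up to a unit pulled back from $F$,
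\begin{equation}\label{eqOmega}
\Omega=\Big(\frac1\gamma\,dy\wedge d\epsilon\wedge dc\wedge\bigwedge_{i=1}^d\Big(t_i^{\eta}\,\frac{dt_i}{t_i}\wedge du_i\Big)\Big)^{m},
\end{equation}
where $dy$, $dc$ and $du_i$ denote coordinate volume forms.

By \eqref{eqf}, the polar part of $f$ at $x_i$ is $\frac{A(x_i)}{Q'(x_i)}\partial_z$. For $i=1,2$, the derivative $Q'(x_i)$ vanishes to first order in $\epsilon$, and our generator is $\epsilon\,\partial_z$. So, up to units depending only on $(y,\epsilon)$,
\[
t_1=\lambda_1/\epsilon^2,\qquad t_2=\lambda_2/\epsilon^2,\qquad t_i=\lambda_i\quad(i\ge 3).
\]
We may thus replace $dt_i/t_i$ by $d\lambda_i/\lambda_i$ in \eqref{eqOmega}. There are three contributions to the order in $\epsilon$ of the expression in parentheses.
\begin{enumerate}
\item By \eqref{eqvw}, the form $d\lambda_1\wedge du_1\wedge d\lambda_2\wedge du_2$ equals $\pm(2\epsilon)^{\dim P+1}dv\wedge dw$ modulo $d\epsilon$. This contributes $\dim P+1$.
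\item The factor $(t_1t_2)^\eta$ contributes $-4\eta$.
\item The factor $1/\gamma$ contributes at most $-\mult_{Z_{12}}\Gamma$.
\end{enumerate}
Since $d\epsilon=d(\epsilon^2)/2\epsilon$, we conclude from (c) that
\begin{equation}\label{eqbeta}
\beta\ \ge\ \frac12\big(\mult_{Z_{12}}\Gamma+4\eta-\dim P\big)>0 .
\end{equation}

Suppose next that $x_1=p_j$. Put $\epsilon=x_1-p_j$, and let $y$ consist of $p_j$ and the remaining moving points. Now $y,\epsilon,c$ and all the $(\lambda_i,u_i)$ are coordinates on the deformation space itself, which maps holomorphically to $F$. Formula \eqref{eqOmega} holds as before. The roots of $Q$ are simple and $\psi_1^{-1}$ is generated by $\epsilon\,\partial_z$. So $t_1=\lambda_1/\epsilon$ and $t_i=\lambda_i$ for $i\ge 2$, up to units in $(y,\epsilon)$. Hence $\beta\ge\eta>0$. This proves Proposition \ref{proppole} and Theorem \ref{thmcrit}. \qed

\begin{rema}
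As a check, let $Y=\PP^r$ and $n=0$. Take for $\Gamma$ the sum of $\Gamma_M(\eta)$, which need not be effective for this purpose, and a general divisor on $P^d$. Then the first inequality in \eqref{eqbeta} is an equality. Let $H$ and $T$ be the incidence and tangency classes, and let $\Delta_s$ be the boundary divisor with degrees $(s,d-s)$. We get
\[
-K_X\sim (r-\eta)H+(1-\eta)\Delta_1+\sum_{s\ge2}\Big(2-(1+\eta)\frac{s(d-s)}{d-1}\Big)\Delta_s+\Big(\frac{1+d\eta}{d-1}-\frac{r-1}{2}\Big)T .
\]
After substituting $T\sim\frac{d-1}{d}H+\sum_s\frac{s(d-s)}{d}\Delta_s$, the parameter $\eta$ cancels and we recover Pandharipande's formula for $K_X$ \cite{Pan}.
\end{rema}

\section{The range $n+d\le 6$}

In this section, we apply Theorem \ref{thmcrit} to prove the positive parts of Theorems \ref{thmP} and \ref{thmG}. Forgetting a marked point is a surjective morphism. So by fact (2) of \S\ref{ssLF}, it suffices for each $Y$ and $d$ to treat the largest $n$ claimed.

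\subsection{Product boundaries}

Take $(N,d,\eta)$ from a row of \eqref{table}, and let $\Gamma=\Gamma_M(\eta)+\Gamma_P$ with $\Gamma_P$ as in Proposition \ref{propdet}. Then \eqref{eqclass}, (a) and (b) hold. Condition (c) is empty for $d=1$. For $d\ge 2$, it holds for small $\delta$ provided that
\begin{equation}\label{eqineq}
\alpha(k,d)+\alpha(l,d)<b+4\eta .
\end{equation}
We go through the four rows.
\begin{enumerate}
\item Let $N=6$ and $d\le 5$. The right side of \eqref{eqineq} is at least $57/80>2/3$. The left side is at most $2/3$ for every $Y$ if $d\le 3$, and for $Y=\PP^r$ if $d=4$. It is at most $3/5$ for $Y=\PP^1$ or $\PP^2$ if $d=5$.
\item Let $N=d=6$. For $Y=\PP^1$, the left side is $0$.
\item Let $N=5$ and $d=4$. For every $Y$, the left side is at most $4/3<25/18$.
\item Let $N=d=5$. For $Y=\PP^r$, the left side is at most $1<9/8$.
\end{enumerate}
This covers all the cases claimed, except $\Mb_{0,0}(\PP^2,6)$.

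\subsection{Plane sextics}

Now $F=\Mb_{0,6}\times(\PP^1)^6$ and $\dim P=1$. The product boundaries just fail here, and we need a divisor which mixes the two factors. We construct three effective divisors $\Gamma_0,\Gamma_1,\Gamma_2$, satisfying \eqref{eqclass} with
\[
\eta_0=\frac19,\qquad\eta_1=0,\qquad\eta_2=\frac1{10}
\]
respectively. Let $R=\sum_{i<j}\{u_i=u_j\}$, so that $R\sim5\sum h_i$. Let $\Lambda\subset F$ be the locus $u_1=\cdots=u_6$, which has codimension $5$.

First, we have $\Gamma_M(\frac19)=\frac29B_2$. Put
\[
\Gamma_0=\frac29B_2+\frac13R+G_0 ,
\]
where $G_0$ is a general divisor of class $\frac29\sum h_i$. Then $\mult_{Z_{ij}}\Gamma_0+4\eta_0=1$. Replacing $(\PP^1)^6$ by its Fulton--MacPherson blow-up \cite{FM} gives a log resolution of $(F,\Gamma_0)$. The divisor on which $s$ of the $u_i$ coincide has log discrepancy
\[
s-1-\frac13\binom s2=\frac{(s-1)(6-s)}{6}.
\]
So exactly one divisor on the resolution has log discrepancy zero, and all others have positive log discrepancy. Therefore $(F,\Gamma_0)$ is lc, and the only divisor over $F$ with log discrepancy zero is the exceptional divisor $E$ of the blow-up of $\Lambda$.

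Next, for $I\subset\{1,\dots,6\}$, let $v_I$ be the Vandermonde determinant of the $x_i$ with $i\in I$, and let $v$ be that of all six points. Consider
\[
\theta=\det\big(1,\ x_i,\ x_i^2,\ u_i,\ u_ix_i,\ u_ix_i^2\big)_{1\le i\le 6}
=\sum_{|I|=3}\pm\, v_Iv_{I^c}\prod_{i\in I}u_i .
\]
It is nonzero, of degree $1$ in each $u_i$ and of degree $2$ in each $x_i$. It is invariant under the action of $SL(2)$ on the $x_i$. Since $v$ has degree $5$ in each $x_i$, the quotient $\theta^5/v^2$ is a rational section of $5\sum h_i$ on $F$. Put
\[
\Theta=\frac15\Big(\dv\frac{\theta^5}{v^2}+2B_2+B_3\Big)\ \sim\ -K_{\Mb_{0,6}}+\sum_ih_i ,
\]
where we used \eqref{eqK}. When three of the $x_i$ come together, $v$ vanishes to order $3$ and each $v_Iv_{I^c}$ vanishes to order at least $1$. So $\theta^5/v^2$ has at most a simple pole along $B_3$. Away from $B_3$, a local equation of $\Theta$ is $\theta$. Hence $\Theta$ is effective. It contains every $Z_{ij}$, since two rows of the determinant agree there. Moreover, $\theta$ is homogeneous of degree $3$ in the $u_i$ and invariant under their simultaneous translation. So $\mult_\Lambda\Theta=3$. Put
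\[
\Gamma_1=\Theta+G_1 ,
\]
where $G_1$ is a general divisor of class $\sum h_i$. Then $\mult_{Z_{ij}}\Gamma_1+4\eta_1\ge 1$, and $E$ has log discrepancy $5-3>0$ with respect to $\Gamma_1$. Computing on a common log resolution, we see that $(1-\delta)\Gamma_0+\delta\Gamma_1$ is klt for small rational $\delta>0$.

Finally, put
\[
\Gamma_2=\Gamma_M\Big(\frac1{10}\Big)+\frac{19}{50}R=\frac6{25}B_2+\frac1{50}B_3+\frac{19}{50}R .
\]
Its complement is affine, and $\mult_{Z_{ij}}\Gamma_2+4\eta_2=\frac{51}{50}>1$. For rational $0<\delta'\ll\delta$, the divisor
\[
\Gamma=(1-\delta')\big((1-\delta)\Gamma_0+\delta\Gamma_1\big)+\delta'\Gamma_2
\]
is klt. It satisfies \eqref{eqclass}, (b) and (c), with $\eta$ the same convex combination of $\eta_0,\eta_1,\eta_2$. By Theorem \ref{thmcrit}, $\Mb_{0,0}(\PP^2,6)$ is log Fano. Together with Proposition \ref{propneg}, this proves Theorems \ref{thmP} and \ref{thmG}.

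\subsection{Cox rings and Chow varieties}

Since $X$ is $\QQ$-factorial, Corollary \ref{cor} (1) follows from fact (1) of \S\ref{ssLF}. For $r\ge2$, sending a stable map to its image cycle defines a surjective morphism from $\Mb_{0,0}(\PP^r,d)$ to the normalization in Corollary \ref{cor} (2); see \cite[\S3]{CC2}. By fact (2) of \S\ref{ssLF}, this normalization is log Fano. It then has rational singularities by \cite[Theorem 5.22]{KoM}. This proves Corollary \ref{cor}.

\end{document}
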